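\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cone}{\mathbb{Z}_{\ge 0}\Phi^+}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title{A short proof of monotonicity for Steinberg quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobaje determined which orbit sums occur in the Steinberg quotient of an indecomposable tilting character, and showed that their multiplicities are monotone for the strong linkage order. We give a short proof, valid in every prime characteristic. The multiplicity function is replaced by its maximum over a cone of translates. This leaves it unchanged on dominant weights and makes it monotone on the whole weight lattice, so the theorem on chains of dominant weights, on which the earlier algebraic proofs depend, is no longer needed.
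\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Throughout, $G$ is a simple, simply connected algebraic group over an algebraically closed field of characteristic $p>0$. Its weight lattice is $\X$, the set of dominant weights is $\X^+$, and the Weyl group is $W$.

The characters of the indecomposable tilting modules for $G$ are hard to compute, so it is useful to know patterns that they obey for every $p$. Sobaje \cite{S1}, extending work of Ye \cite{Ye} and of Doty and Sullivan \cite{DS}, established such a pattern for the tilting characters with highest weight in $(p-1)\rho+\X^+$. The aim of this paper is to simplify its proof.

\subsection{Stating the problem}

Let $\lambda \in \X^+$. The Steinberg character $\chi((p-1)\rho)$ divides the character of the tilting module $T((p-1)\rho+\lambda)$, and the \emph{Steinberg quotient} is
$$t(\lambda)=\frac{\ch T((p-1)\rho+\lambda)}{\chi((p-1)\rho)}=\sum_{\mu\in\X^+} b_\mu^\lambda\, s(\mu),$$
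where $s(\mu)$ is the sum over the $W$-orbit of $\mu$. The problem is to compare the integers $b_\mu^\lambda$ along the strong linkage order $\uparrow$.

This order is defined by chains of affine reflections, so one would like to argue one reflection at a time. However, a chain between two dominant weights can leave the dominant chamber, and the weight multiplicities of $t(\lambda)$ need not be monotone along it (Example \ref{Ex:SL3}). The solution in \cite{S1} is to change the chain, using a separate theorem of alcove geometry. We keep the chain and change the function.

\subsection{Main result}

For $p$-restricted $\lambda$, the following is the main theorem of \cite{S1} (Theorem 1.3.1 there). The extension to all dominant $\lambda$ is due to Sobaje as well \cite{S2}.

\begin{theorem}\label{T:main}
Let $\lambda,\mu,\mu'\in\X^+$.
\begin{enumerate}
\item If $\mu-\rho\uparrow\mu'-\rho$, then $b_\mu^\lambda\ge b_{\mu'}^\lambda$.
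\item The coefficient $b_\mu^\lambda$ is positive if $\mu-\rho\uparrow\lambda-\rho$, and is zero otherwise.
\end{enumerate}
\end{theorem}

Let $b(\gamma)$ be the multiplicity of the weight $\gamma$ in $t(\lambda)$. Our proof uses the function
$$\bar b(\gamma)=\max_{\beta\in\cone} b(\gamma+p\beta).$$
An inequality along root strings shows that $\bar b$ is monotone along \emph{every} chain of reflections, and that $\bar b=b$ on $\X^+$. Together these two facts give (1).

\subsection{Relation to existing literature}

The closest proofs are those of \cite[Theorem 3.2.2]{S1} and \cite[Theorem 3.3.1]{S2}. Our source of positivity is the same as theirs: tensor the tilting module with $\nabla(\sigma)^{(1)}$, for $\sigma$ far from all walls but one, and use that the product has a good filtration. Sobaje adapted this idea from \cite{Ye}. Lemma \ref{L:string} is that argument, carried out for arbitrary weights. We read it off from a single coefficient of a Weyl numerator, which avoids expanding by Brauer's formula and straightening the terms.

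The main difference is in the passage from one reflection to the order $\uparrow$. Both earlier proofs rest on the theorem that two strongly linked weights in $\X^+-\rho$ can be joined by a chain that stays in $\X^+-\rho$. It is quoted from Andersen in \cite[Proposition 2.3.1]{S1}. Its version for alcoves is a theorem of Ye and Wang, whose proof is the subject of \cite[Appendix A]{GHS}. We neither use nor reprove it. Its place is taken by Lemma \ref{L:max}, which we believe to be new. The induction in the second half of that lemma is the classical one for saturated sets of weights \cite[13.4]{Hu}.

The vanishing statement in (2) is proved in \cite{S1} by comparing composition series over $G$ and over $G_1T$. Here it comes from the same coefficient formula as the inequalities.

When $p$ is good, Achar and Sobaje \cite{AS} give another proof of monotonicity. They use Smith--Treumann localization to identify the $b_\mu^\lambda$ with ranks of stalks of parity sheaves.

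\section{Recollections}

Our general reference is \cite{Jan}.

\subsection{Roots and weights}

We write $\Phi\supset\Phi^+$ for the roots and the positive roots with respect to a maximal torus $T$, and $\alpha_i$ and $\varpi_i$ for the simple roots and the fundamental weights. Thus $\rho=\sum_i\varpi_i$. The stabilizer in $W$ of a dominant weight is generated by the simple reflections fixing it. If $w\ne1$, then $\rho-w\rho$ is a nonzero element of $\cone$.

The group ring $\mathbb{Z}[\X]$ is a domain with basis $e(\gamma)$, $\gamma\in\X$. We put
$$A(\gamma)=\sum_{w\in W}(-1)^{\ell(w)}e(w\gamma).$$

\subsection{The strong linkage order}

To suppress the shift by $\rho$, write $\gamma\preceq\delta$ for $\gamma-\rho\uparrow\delta-\rho$. By definition, $\preceq$ is the partial order on $\X$ generated by the \emph{steps}
\begin{equation}\label{E:step}
\gamma\longrightarrow s_\alpha\gamma+np\alpha,\qquad \alpha\in\Phi^+,\quad n\in\mathbb{Z},\quad \langle\gamma,\alpha^\vee\rangle\le np.
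\end{equation}
We need two elementary properties (cf.\ \cite[II.6.4]{Jan}). First, the translate of a step by $p\zeta$, with $\zeta\in\X$, is again a step: replace $n$ by $n+\langle\zeta,\alpha^\vee\rangle$. Second,
\begin{equation}\label{E:cone}
\gamma\preceq\gamma+p\beta\qquad\text{for all }\beta\in\cone.
\end{equation}
Indeed, the step \eqref{E:step} with the least admissible $n$, followed by the step with $n+1$, leads from $\gamma$ to $\gamma+p\alpha$.

\subsection{Good filtrations and tilting modules}\label{S:facts}

For $\sigma\in\X^+$, let $\nabla(\sigma)$ and $T(\sigma)$ be the induced module and the indecomposable tilting module of highest weight $\sigma$. The Steinberg module $\St=\nabla((p-1)\rho)$ is tilting, and $V^{(1)}$ denotes the Frobenius twist of $V$. If $V$ has a good filtration, then $(V:\nabla(\kappa))$ is the number of its factors isomorphic to $\nabla(\kappa)$. We read this as $0$ if $\kappa\notin\X^+$.

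The following standard results are also used in \cite{S1} and \cite{S2}.
\begin{enumerate}
\item[(a)] Weyl's formula: $\chi(\sigma):=\ch\nabla(\sigma)=A(\sigma+\rho)/A(\rho)$ \cite[II.5.10--11]{Jan}.
\item[(b)] Direct summands and tensor products of modules with good filtrations have good filtrations \cite[II.4.16, II.4.21]{Jan}.
\item[(c)] $\St\otimes\nabla(\sigma)^{(1)}\cong\nabla((p-1)\rho+p\sigma)$ \cite[II.3.19]{Jan}.
\item[(d)] Strong linkage: if $(T(\sigma):\nabla(\kappa))\ne0$, then $\kappa\uparrow\sigma$ \cite[II.6.13, II.E.3]{Jan}.
\end{enumerate}

\section{Steinberg Quotients}

\subsection{}

Fix $\lambda\in\X^+$ and put $M=T((p-1)\rho+\lambda)$. By (b), the module $\St\otimes T(\lambda)$ is tilting. Its highest weight is $(p-1)\rho+\lambda$, so it has $M$ as a direct summand.

This is why $t(\lambda)$ is defined. Like $\St\otimes T(\lambda)$, the module $M$ is projective over $G_1T$, where $G_1$ is the Frobenius kernel. Hence it is filtered by baby Verma modules, whose characters have the form $\chi((p-1)\rho)e(\gamma)$ \cite[II.9.2, II.11.2]{Jan}. We make no other use of $G_1T$. Write
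$$t(\lambda)=\sum_{\gamma\in\X}b(\gamma)e(\gamma).$$
The function $b$ has finite support, and it is $W$-invariant because $t(\lambda)$ is a quotient of $W$-invariant characters. Thus $b(\mu)=b_\mu^\lambda$ for $\mu\in\X^+$. Comparing highest weights gives $b(\lambda)=1$.

Let $\nu\in\rho+\X^+$. The module $M\otimes\nabla(\nu-\rho)^{(1)}$ is a summand of $\nabla(p\nu-\rho)\otimes T(\lambda)$ by (c), so it has a good filtration by (b). By (a), its character is
$$t(\lambda)\cdot\frac{A(p\rho)}{A(\rho)}\cdot\frac{A(p\nu)}{A(p\rho)}=\frac{t(\lambda)A(p\nu)}{A(\rho)}.$$
Therefore
$$t(\lambda)A(p\nu)=\sum_{\kappa\in\X^+}\bigl(M\otimes\nabla(\nu-\rho)^{(1)}:\nabla(\kappa)\bigr)\,A(\kappa+\rho).$$
The only dominant weight occurring in $A(\kappa+\rho)$ is $\kappa+\rho$. So, \emph{whenever $\gamma+p\nu$ is dominant}, comparing coefficients of $e(\gamma+p\nu)$ gives
\begin{equation}\label{E:coeff}
\sum_{w\in W}(-1)^{\ell(w)}\,b\bigl(\gamma+p(\nu-w\nu)\bigr)=\bigl(M\otimes\nabla(\nu-\rho)^{(1)}:\nabla(\gamma+p\nu-\rho)\bigr)\ge0.
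\end{equation}

\subsection{}

We first choose $\nu$ so that only two terms of \eqref{E:coeff} survive.

\begin{lemma}\label{L:string}
Let $\gamma\in\X$ and $\alpha\in\Phi$, and let $n\ge1$ be an integer. If $\langle\gamma,\alpha^\vee\rangle\ge-np$, then
$$b(\gamma)\ge b(\gamma+np\alpha).$$
\end{lemma}

\begin{proof}
By $W$-invariance we may assume that $\alpha=\alpha_i$ is simple. Let $\omega=\rho-\varpi_i$, whose stabilizer is $\{1,s_\alpha\}$, and take $\nu=n\rho+N\omega$ with $N$ large. Since $\langle\nu,\alpha^\vee\rangle=n$, the hypothesis makes $\gamma+p\nu$ dominant. If $w\omega\ne\omega$, then
$$\gamma+p(\nu-w\nu)=\gamma+np(\rho-w\rho)+Np(\omega-w\omega)$$
lies outside the finite support of $b$. Thus \eqref{E:coeff} reads $b(\gamma)-b(\gamma+np\alpha)\ge0$.
\end{proof}

This controls the steps \eqref{E:step} with $n>0$. Up to the action of $W$, a step with $n\le0$ is a translation by an element of $p\cone$. We absorb these translations by setting
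$$\bar b(\gamma)=\max_{\beta\in\cone}b(\gamma+p\beta).$$
The maximum exists because $b$ takes finitely many values.

\begin{lemma}\label{L:max}
If $\gamma\preceq\delta$ in $\X$, then $\bar b(\gamma)\ge\bar b(\delta)$. If $\mu\in\X^+$, then $\bar b(\mu)=b(\mu)$.
\end{lemma}

\begin{proof}
For the first claim it is enough to treat a step $\gamma\to\delta=s_\alpha\gamma+np\alpha$. If $n>0$, then Lemma \ref{L:string} applies to $s_\alpha\gamma$, and gives $b(\delta)\le b(s_\alpha\gamma)=b(\gamma)$. If $n\le0$, then $b(\delta)=b(s_\alpha\delta)=b(\gamma+|n|p\alpha)$. In both cases $b(\delta)\le\bar b(\gamma)$. Applying this to the translated step $\gamma+p\beta\to\delta+p\beta$, we get
$$b(\delta+p\beta)\le\bar b(\gamma+p\beta)\le\bar b(\gamma)\qquad\text{for all }\beta\in\cone.$$
Hence $\bar b(\delta)\le\bar b(\gamma)$.

For the second claim, let $0\ne\beta\in\cone$. Since $\beta$ has positive inner product with itself, some simple root $\alpha$ occurring in $\beta$ satisfies $\langle\beta,\alpha^\vee\rangle\ge1$. Then $\beta-\alpha\in\cone$, and $\langle\mu+p(\beta-\alpha),\alpha^\vee\rangle\ge-p$ because $\mu$ is dominant. Lemma \ref{L:string} with $n=1$ gives
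$$b(\mu+p\beta)\le b(\mu+p(\beta-\alpha)).$$
By induction on the height of $\beta$, we have $b(\mu+p\beta)\le b(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $\mu\preceq\mu'$, then Lemma \ref{L:max} gives
$$b(\mu)=\bar b(\mu)\ge\bar b(\mu')=b(\mu').$$
This proves (1). Taking $\mu'=\lambda$ shows that $b(\mu)\ge1$ when $\mu\preceq\lambda$.

Conversely, suppose that $b(\mu)\ne0$. Choose $\delta\succeq\mu$ maximal for $\preceq$ in the support of $b$. Then $\delta$ is dominant, since otherwise a step $\delta\to s_\alpha\delta$ would lead to a larger weight of the support. By \eqref{E:cone} and maximality, $b(\delta+p(\rho-w\rho))=0$ for $w\ne1$. So \eqref{E:coeff}, with $\gamma=\delta$ and $\nu=\rho$, reads
$$\bigl(M:\nabla((p-1)\rho+\delta)\bigr)=b(\delta)\ne0.$$
By (d) we have $\delta+p\rho\preceq\lambda+p\rho$. Translating by $-p\rho$ gives $\mu\preceq\delta\preceq\lambda$, which completes the proof of (2).
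\end{proof}

\subsection{An example}

The function $b$ itself can fail to be monotone along a chain whose two ends are dominant.

\begin{example}\label{Ex:SL3}
Let $G=SL_3$, $p\ge5$, and $\lambda=3p\varpi_1=2p\alpha_1+p\alpha_2$. The module $\nabla(3\varpi_1)$ is the symmetric cube of the natural module, and is simple. By (c) and Steinberg's tensor product theorem, $\nabla((p-1)\rho+\lambda)$ is simple, hence tilting. So $b(p\zeta)=\dim\nabla(3\varpi_1)_\zeta$ for $\zeta\in\X$. On the weights
$$0\preceq 2p\alpha_1\preceq\lambda,$$
the function $b$ takes the values $1,0,1$, while $\bar b$ takes the values $1,1,1$.
\end{example}

\section{Future Directions}

Sobaje \cite{S1} conjectured that the inequalities of Theorem \ref{T:main} also hold for the Steinberg quotients $q(\lambda)$ of the $G_1T$-projective covers of the restricted simple modules. The proof of Lemma \ref{L:max} works for any finitely supported $W$-invariant function that satisfies the inequality of Lemma \ref{L:string}. The conjecture would therefore follow from that inequality for the weight multiplicities of $q(\lambda)$, and it is enough to check it for simple roots. Our proof of Lemma \ref{L:string} uses a good filtration, so it does not apply to $q(\lambda)$, and we do not settle the conjecture here.

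\begin{thebibliography}{GHS}

\bibitem[AS]{AS} P.~N. Achar and P. Sobaje, \emph{Steinberg quotients and Smith--Treumann localization}, arXiv:2606.21697.

\bibitem[DS]{DS} S.~R. Doty and J.~B. Sullivan, \emph{Filtration patterns for representations of algebraic groups and their Frobenius kernels}, Math. Z. \textbf{195} (1987).

\bibitem[GHS]{GHS} T. Gee, F. Herzig, and D. Savitt, \emph{General Serre weight conjectures}, J. Eur. Math. Soc. \textbf{20} (2018); arXiv:1509.02527.

\bibitem[Hu]{Hu} J.~E. Humphreys, \emph{Introduction to Lie Algebras and Representation Theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Mathematical Surveys and Monographs 107, American Mathematical Society, 2003.

\bibitem[S1]{S1} P. Sobaje, \emph{The Steinberg quotient of a tilting character}, arXiv:1912.11132.

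\bibitem[S2]{S2} P. Sobaje, \emph{Steinberg quotients, Weyl characters, and Kazhdan--Lusztig polynomials}, arXiv:2301.11465.

\bibitem[Ye]{Ye} J.-C. Ye, \emph{Filtrations of principal indecomposable modules of Frobenius kernels of reductive groups}, Math. Z. \textbf{189} (1985).

\end{thebibliography}

\end{document}
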